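\documentclass{article}

\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pre}{\preccurlyeq}
\newcommand{\suf}{\succcurlyeq}

\title{On left and right cycling in Garside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gonz\'alez-Meneses and Gebhardt proved three theorems about the cycling operation in braid groups. Cycling is surjective; a braid of canonical length greater than one has a left rigid conjugate exactly when it has a right rigid one; and in that case its left and right ultra summit graphs are isomorphic, after reversing the arrows. We give short proofs of all three, based on the lattice order of the group.

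Surjectivity follows from a single gcd computation. The other two theorems follow from the observation that left and right cycling, regarded as maps on conjugating elements, form a Galois connection, and that so do left and right cyclic sliding. This argument uses no geometry and is valid in every Garside group. It also gives the isomorphism of ultra summit graphs for all elements, rigid or not, as Gonz\'alez-Meneses and Gebhardt had conjectured.
\end{abstract}

\section{Introduction}

Cycling was introduced by Elrifai and Morton~\cite{EM} as a tool for the conjugacy problem in the braid group $B_n$, and it plays the same role in all Garside groups~\cite{DP,Picantin}. The {\bf left cycling} $\mathbf c_L(x)$ is the conjugate of $x$ obtained by moving the first non-$\Delta$ factor of its left normal form to the end. Right normal forms give rise to a mirror operation, the {\bf right cycling} $\mathbf c_R$. In~\cite{GMG}, Gonz\'alez-Meneses and Gebhardt studied two questions about these maps, both coming from cryptography.

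The first one is the {\it cycling problem} of Ko, Lee et al.~\cite{KL}, in which one has to undo a given number of cyclings. Maffre~\cite{Maffre} had shown how to undo one cycling quickly whenever this is possible. Theorem~1.1 of~\cite{GMG} says that it is always possible in the Garside groups called there {\it atom-friendly}, which include braid groups and all Artin-Tits groups of spherical type. We will prove this under a weaker hypothesis, which also covers the Birman-Ko-Lee structure of $B_n$.

\begin{theorem}\label{T:surjective}
Let $G$ be a Garside group. Suppose that for each simple element $s$ there is an element $u$, the least common multiple of some set of atoms, such that $s\wedge u=1$ and $s\vee u=\Delta$. Then $\mathbf c_L:G\to G$ is surjective. In particular, this holds if $G$ is atom-friendly on the left.
\end{theorem}

The second question concerns {\it ultra summit sets}, the finite sets computed by the conjugacy algorithm of~\cite{Gebhardt}. Each element $x$ has a left one and a right one, $USS_L(x)$ and $USS_R(x)$, which are the vertex sets of two directed graphs $USG_L(x)$ and $USG_R(x)$. If their sizes could be very different, one could speed up the algorithm by changing sides. Most of~\cite{GMG} is devoted to ruling this out for {\it rigid} braids. We will prove the corresponding results in the following form, where ``$op$'' means that the arrows are reversed and $SSS(x)$ is the super summit set.

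\begin{theorem}\label{T:rigid}
An element of a Garside group has a left rigid conjugate if and only if it has a right rigid conjugate.
\end{theorem}

\begin{theorem}\label{T:graphs}
For every element $x$ of a Garside group, the directed graphs $USG_L(x)$ and $USG_R(x)^{op}$ are isomorphic. More precisely, for each $N\geq \#SSS(x)$ there is an isomorphism which acts on vertices as $\mathbf c_R^N$, and whose inverse acts on vertices as $\mathbf c_L^N$.
\end{theorem}

Theorems~1.2 and~1.3 of~\cite{GMG} are these two results for braids of canonical length greater than one, the second under the further assumption that $x$ has a rigid conjugate. The isomorphism for arbitrary elements of braid groups and Artin-Tits groups of spherical type is conjectured there, and we know of no earlier proof of it.

In~\cite{GMG}, the theorem on rigid conjugates is obtained from the Nielsen-Thurston classification, the existence of rigid powers of pseudo-Anosov braids~\cite{BGG1}, and an induction on the number of strands for reducible braids. The isomorphism of graphs is then deduced by determining the left and right normal forms of high powers of $x$. We need none of these steps. Instead, we record each element $g^{-1}xg$ of $SSS(x)$ by its conjugating element $g$. If $p$ is the infimum of the elements of $SSS(x)$, left and right cycling become
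$$
 L(g)=xg\Delta^{-p}\wedge g\Delta, \qquad R(g)=x^{-1}g\Delta^{p}\vee g\Delta^{-1},
$$
and one sees that $R(g)\pre h$ if and only if $g\pre L(h)$. A pair of maps with this property is a {\it Galois connection}, and it is classical~\cite{Ore} that such maps restrict to mutually inverse bijections between their images. Applied to $L^N$ and $R^N$, this gives Theorem~\ref{T:graphs}. With one more term in each formula, it gives Theorem~\ref{T:rigid}.

Several ingredients come from earlier work. In the proof of Theorem~\ref{T:surjective}, the two cases are those of~\cite{GMG,Maffre}, and for atom-friendly groups the element $u$ already appears in~\cite{GMG} as an auxiliary element. The simplification is that $u$ itself yields a preimage, so one criterion handles both cases and no normal forms have to be compared. The map $L$ is a way of writing Gebhardt's {\it transport}~\cite{Gebhardt}. Its expression as a gcd is due to Zheng, who also showed that transport and {\it pullback} satisfy an adjunction, with a side condition on infima~\cite[Lemmas~4.1 and~4.2]{Zheng}. Cyclic sliding was introduced by Gebhardt and Gonz\'alez-Meneses~\cite{GG1}. They pass from left to right by reversing the lattice order, relate one left sliding to one right sliding~\cite[Proposition~3.26]{GG1}, and use right sliding to compute pullbacks~\cite{GG2}. So the adjunction for a single step is close to what is in these papers. What we add is to iterate it on the whole super summit set, and to read off Theorems~\ref{T:rigid} and~\ref{T:graphs} from the images of the iterates.

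Section~\ref{S:Garside} collects the definitions and the standard facts that we use. Theorem~\ref{T:surjective} is proved in Section~\ref{S:surjective}, and Theorems~\ref{T:rigid} and~\ref{T:graphs} in Section~\ref{S:summit}. These last two sections are independent of each other.

\section{Basic facts about Garside groups}\label{S:Garside}

The material in this section can be found in~\cite{BGG1,GG1}. A {\bf Garside group} is a group $G$, which we assume nontrivial, with a submonoid $P$ of {\bf positive} elements and an element $\Delta\in P$ satisfying the following conditions. The {\bf prefix} relation, given by $a\pre b$ if $a^{-1}b\in P$, is a lattice order on $G$; we write $\wedge$ for its gcd and $\vee$ for its lcm. One has $\Delta^{-1}P\Delta=P$. Finally, the {\bf simple} elements, those $s$ with $1\pre s\pre\Delta$, are finite in number and generate $P$. The minimal elements of $P\setminus\{1\}$ are the {\bf atoms}. They are simple, and every element of $P\setminus\{1\}$ has an atom as a prefix. We write $x^g=g^{-1}xg$.

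The following immediate consequence of the definition will be used constantly:
\begin{equation}\label{E:auto}
 \text{for all $a\in G$ and $k\in\mathbb Z$, the map $g\mapsto ag\Delta^k$ is an automorphism of the lattice $(G,\pre)$.}
\end{equation}
The {\bf suffix} order is given by $a\suf b$ if $ab^{-1}\in P$. This is the same as $a^{-1}\pre b^{-1}$, so the greatest common suffix $a\wedge_R b$ satisfies
\begin{equation}\label{E:inverse}
 (a\wedge_R b)^{-1}=a^{-1}\vee b^{-1}.
\end{equation}

For $y\in G$, let $\inf(y)$ be the largest $k$ such that $\Delta^k\pre y$, and $\sup(y)$ the smallest $k$ such that $y\pre\Delta^k$. Then $\inf(y^{-1})=-\sup(y)$. The {\bf canonical length} $\ell(y)=\sup(y)-\inf(y)$ satisfies $\ell(y^{-1})=\ell(y)$ and $\ell(yz)\leq\ell(y)+\ell(z)$.

\begin{definition}
The left and right {\bf initial factors} of $y$ are
$$
 \iota_L(y)=y\Delta^{-\inf(y)}\wedge\Delta, \qquad \iota_R(y)=\Delta^{-\inf(y)}y\wedge_R\Delta,
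$$
and its left and right {\bf cyclings} are $\mathbf c_L(y)=y^{\iota_L(y)}$ and $\mathbf c_R(y)=y^{\iota_R(y)^{-1}}$.
\end{definition}

\begin{definition}
The {\bf preferred prefix} and the {\bf preferred suffix} of $y$ are
$$
 \mathfrak p_L(y)=\iota_L(y)\wedge\iota_L(y^{-1}), \qquad \mathfrak p_R(y)=\iota_R(y)\wedge_R\iota_R(y^{-1}),
$$
and its left and right {\bf cyclic slidings} are $y^{\mathfrak p_L(y)}$ and $y^{\mathfrak p_R(y)^{-1}}$. An element $y$ with $\ell(y)>0$ is {\bf left rigid} if $\mathfrak p_L(y)=1$, and {\bf right rigid} if $\mathfrak p_R(y)=1$.
\end{definition}

Cycling and rigidity, so defined, agree with the notions in~\cite{GMG}. Indeed, if $y$ has left normal form $\Delta^k y_1\cdots y_r$ with $r=\ell(y)>0$, then $\iota_L(y)=\Delta^k y_1\Delta^{-k}$ and $\iota_L(y^{-1})=y_r^{-1}\Delta$. Thus $\mathfrak p_L(y)=1$ says that $y_r\cdot\iota_L(y)$ is left-weighted. The same applies on the right.

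The {\bf super summit set} $SSS(x)$ consists of the conjugates of $x$ of minimal canonical length. By~\cite{EM,Picantin}, the largest infimum $p$ and the smallest supremum $q$ occurring in the conjugacy class of $x$ are attained simultaneously. Hence $SSS(x)$ is the finite set
\begin{equation}\label{E:SSS}
 SSS(x)=\{y \text{ conjugate to } x;\ \ \Delta^p\pre y\pre\Delta^q\}.
\end{equation}

A left or right rigid element $y$ belongs to $SSS(y)$~\cite{BGG1}. To see this, note that the normal form of $y^m$ is obtained by concatenating $m$ copies of that of $y$ and collecting the powers of $\Delta$. So $m\ell(y)=\ell(y^m)\leq m\ell(y^g)+2\ell(g)$ for all $g\in G$ and $m\geq1$, which forces $\ell(y)\leq\ell(y^g)$.

\begin{definition}
The {\bf left ultra summit set} $USS_L(x)$ consists of those $y\in SSS(x)$ such that $\mathbf c_L^t(y)=y$ for some $t\geq1$. It is the vertex set of the {\bf left ultra summit graph} $USG_L(x)$, which has an arrow from $v$ to $w$, labeled $s$, for each simple $s$ with $s^{-1}vs=w$. The set $USS_R(x)$ and the graph $USG_R(x)$ are defined likewise, using $\mathbf c_R$ and the condition $svs^{-1}=w$.
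\end{definition}

\section{Every element is a cycling}\label{S:surjective}

We begin with a criterion that produces preimages in any Garside group.

\begin{lemma}\label{L:preimage}
Let $x\in G$, and let $u\neq1$ be a simple element such that $u\wedge xu\Delta^{-k}=1$ for some integer $k$. Then $y=x^{u\Delta^{-1}}$ satisfies $\mathbf c_L(y)=x$.
\end{lemma}

\begin{proof}
The element $t=\Delta u^{-1}$ is simple and different from $\Delta$. As $y=txu\Delta^{-1}$, we have
$$
 y\Delta^{1-k}\wedge\Delta \;=\; t\,(xu\Delta^{-k}\wedge u)\;=\;t .
$$
So $y\Delta^{1-k}$ is positive and does not have $\Delta$ as a prefix. Hence $\inf(y)=k-1$ and $\iota_L(y)=t$, which gives $\mathbf c_L(y)=y^t=x$.
\end{proof}

Following~\cite{GMG}, call $G$ {\bf atom-friendly} (on the left) if the lcm of all atoms is $\Delta$ and, for each set $\mathcal B$ of atoms, the only atoms which are prefixes of the lcm of $\mathcal B$ are those in $\mathcal B$. Such a group satisfies the hypothesis of Theorem~\ref{T:surjective}. Indeed, given a simple element $s$, let $u$ be the lcm of the atoms which are not prefixes of $s$. The first condition gives $s\vee u=\Delta$, and the second gives $s\wedge u=1$.

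\begin{proof}[Proof of Theorem~\ref{T:surjective}]
Let $x\in G$, and put $p=\inf(x)$ and $s=\iota_L(x)$. The map $f(g)=xg\Delta^{-p}$ preserves $\pre$, and $1\pre s=f(1)\wedge\Delta$.

Suppose that $a\not\pre f(a)$ for some atom $a$. Since $f(a)$ is positive, $a\wedge f(a)=1$. So Lemma~\ref{L:preimage} applies to $a$, with $k=p$.

Otherwise, take the element $u$ that the hypothesis provides for $s$. It is simple, and $u\neq1$ because $s\neq\Delta$. Every atom $a\pre u$ satisfies $a\pre f(a)\pre f(u)$, and $u$ is an lcm of atoms, so $u\pre f(u)$. Also $s\pre f(1)\pre f(u)$. Therefore
$$
 \Delta=s\vee u\;\pre\; f(u)\;\pre\; f(\Delta)=f(1)\Delta .
$$
It follows that $1\pre u\wedge f(u)\Delta^{-1}\pre u\wedge f(1)=u\wedge s=1$. So Lemma~\ref{L:preimage} applies to $u$, with $k=p+1$.
\end{proof}

In $B_n$, the proof finds a preimage by testing $n-1$ atoms and computing at most one lcm of atoms. This preimage has canonical length at most $\ell(x)+2$. Hence $t$ cyclings can be undone in time polynomial in $n$, $t$ and the length of $x$, as in~\cite{GMG}.

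\begin{remark}
The Birman-Ko-Lee structure of $B_n$~\cite{BKL} is not atom-friendly for $n\geq3$, but Theorem~\ref{T:surjective} applies to it. Its simple elements form the lattice of noncrossing partitions of $\{1,\ldots,n\}$~\cite{BDM}, in which every element is a join of atoms. Given $s$, one can take for $u$ the partition in which the minima of the blocks of $s$ form one block, and all other blocks are singletons.
\end{remark}

\section{Left and right summit sets}\label{S:summit}

\subsection{Left and right operations are adjoint}

Let $G$ be any Garside group. Fix $x\in G$, let $Z$ be its centralizer, and let $p$ and $q$ be as in~\eqref{E:SSS}. We will work in the set
$$
 M=\{g\in G;\ \ x^g\in SSS(x)\}=\{g\in G;\ \ g\Delta^p\pre xg\pre g\Delta^q\}.
$$
By~\eqref{E:auto}, the second description shows that $M$ is closed under $\wedge$ and $\vee$ (this is the well known convexity of super summit sets, see~\cite{FG,GG1}). It also shows that $M$ is invariant under $g\mapsto zg\Delta^k$, for $z\in Z$ and $k\in\mathbb Z$. In particular,
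$$
 A(g)=xg\Delta^{-p}, \qquad B(g)=x^{-1}g\Delta^{q}, \qquad T(g)=g\Delta
$$
are automorphisms of the lattice $M$. If $g\in M$ and $y=x^g$, then $\inf(y)=p$ and $\inf(y^{-1})=-q$. So the definition of the initial factors, together with~\eqref{E:inverse}, gives
\begin{equation}\label{E:factors}
\begin{aligned}
 g\,\iota_L(y)&=A(g)\wedge T(g), &\qquad g\,\iota_R(y)^{-1}&=A^{-1}(g)\vee T^{-1}(g),\\
 g\,\iota_L(y^{-1})&=B(g)\wedge T(g), &\qquad g\,\iota_R(y^{-1})^{-1}&=B^{-1}(g)\vee T^{-1}(g).
\end{aligned}
\end{equation}

We will treat cycling and cyclic sliding together. Let $\mathcal F=\{A,T\}$ in the {\bf cycling case} and $\mathcal F=\{A,B,T\}$ in the {\bf sliding case}, and define $L,R:M\to M$ by
$$
 L(g)=\bigwedge_{f\in\mathcal F}f(g), \qquad R(g)=\bigvee_{f\in\mathcal F}f^{-1}(g).
$$
Both maps preserve $\pre$, and commute with left multiplication by $Z$ and with $T$. By~\eqref{E:factors} and~\eqref{E:inverse},
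$$
\begin{aligned}
 L(g)&=g\,\iota_L(x^g), &\quad R(g)&=g\,\iota_R(x^g)^{-1} &\quad&\text{in the cycling case,}\\
 L(g)&=g\,\mathfrak p_L(x^g), &\quad R(g)&=g\,\mathfrak p_R(x^g)^{-1} &&\text{in the sliding case.}
\end{aligned}
$$
Thus $x^{L(g)}$ is the result of applying the left operation (cycling or sliding) to $x^g$, and $x^{R(g)}$ is the result of applying the right one. Let $M_L$ (resp.\ $M_R$) be the set of those $g\in M$ such that $x^g$ lies on a closed orbit of the left (resp.\ right) operation.

\begin{proposition}\label{P:main}
In either case, and for every $N\geq\#SSS(x)$, the maps $R^N:M_L\to M_R$ and $L^N:M_R\to M_L$ are mutually inverse isomorphisms of ordered sets.
\end{proposition}

\begin{proof}
We first check that $M_L=L^N(M)$. For a map from a set with at most $N$ elements to itself, the image of the $N$-th iterate is the union of the closed orbits. So $g\in M_L$ if and only if $x^g=x^{L^N(h)}$ for some $h\in M$. This equality means that $g=zL^N(h)=L^N(zh)$ for some $z\in Z$, which proves the claim. Similarly, $M_R=R^N(M)$.

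Now, for all $g,h\in M$,
$$
 R(g)\pre h \iff f^{-1}(g)\pre h \text{ for all } f\in\mathcal F \iff g\pre f(h) \text{ for all } f\in\mathcal F \iff g\pre L(h).
$$
Applying this $N$ times, we see that $R^N(g)\pre h$ if and only if $g\pre L^N(h)$. In particular,
$$
 g\pre L^NR^N(g) \quad\text{and}\quad R^NL^N(h)\pre h \qquad\text{for all } g,h\in M.
$$
If $g=L^N(h)$, applying $L^N$ to the second inequality gives $L^NR^N(g)\pre g$, so the first one is an equality. If $h=R^N(g)$, applying $R^N$ to the first inequality gives $h\pre R^NL^N(h)$, so the second one is an equality. Hence $L^NR^N$ is the identity on $M_L$, and $R^NL^N$ is the identity on $M_R$. As $L^N$ and $R^N$ preserve $\pre$, the proof is complete.
\end{proof}

\subsection{Rigid conjugates}

\begin{proof}[Proof of Theorem~\ref{T:rigid}]
We use the sliding case, with $N=\#SSS(x)$. Suppose that $x^g$ is left rigid. Then $g\in M$ and $L(g)=g$, so $g\in M_L$. Let $h=R^N(g)\in M_R$. By Proposition~\ref{P:main} we have $L^N(h)=g$, hence also $L^{N+1}(h)=g$. The same proposition, with $N+1$ in place of $N$, now gives
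$$
 h=R^{N+1}(g)=R(h).
$$
This says that $\mathfrak p_R(x^h)=1$. Since $\ell(x^h)=\ell(x^g)>0$, the element $x^h$ is right rigid. For the converse, exchange $L$ and $R$.
\end{proof}

\subsection{The two ultra summit graphs are opposite}

\begin{proof}[Proof of Theorem~\ref{T:graphs}]
We use the cycling case. The map $g\mapsto x^g$ identifies the $Z$-orbits in $M_L$ with the vertices of $USG_L(x)$. The arrows of this graph are identified with the $Z$-orbits of pairs $(g,h)$ of elements of $M_L$ such that
$$
 g\pre h\pre T(g),
$$
where $(g,h)$ corresponds to the arrow from $x^g$ to $x^h$ labeled $g^{-1}h$. In $USG_R(x)^{op}$, just as in $USG_L(x)$, an arrow labeled $s$ goes from a vertex $v$ to $v^s$. So $USG_R(x)^{op}$ has the same description, with $M_R$ in place of $M_L$.

By Proposition~\ref{P:main}, the map $R^N:M_L\to M_R$ is an isomorphism of ordered sets with inverse $L^N$. It commutes with $T$ and with the action of $Z$. Hence it induces an isomorphism $\Phi:USG_L(x)\to USG_R(x)^{op}$. On vertices, $\Phi$ is $\mathbf c_R^N$ and $\Phi^{-1}$ is $\mathbf c_L^N$.
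\end{proof}

On labels, $\Phi$ sends $g^{-1}h$ to $R^N(g)^{-1}R^N(h)$, so it is compatible with products of labels along paths. This new label is the $N$-th right transport of the old one. Thus, for a left rigid braid of canonical length $r>1$, taking $N$ to be a multiple of $2r$ recovers the isomorphism of~\cite{GMG}.

\subsubsection{Minimal arrows and colours are preserved}

The two refinements of the isomorphism given at the end of~\cite{GMG} also hold in general. An arrow with nontrivial label is {\bf minimal} if it is not a product of two or more such arrows. Following~\cite{BGG2,GMG}, an arrow of $USG_L(x)$ labeled $s$ and starting at $v$ is {\bf black} if $s\pre\iota_L(v)$, and {\bf grey} if $s\pre\iota_L(v^{-1})$. For an arrow of $USG_R(x)$ starting at $v$, the conditions are $\iota_R(v)\suf s$ and $\iota_R(v^{-1})\suf s$, respectively.

\begin{corollary}
The isomorphisms $\Phi$ and $\Phi^{-1}$ preserve minimal arrows, black arrows and grey arrows.
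\end{corollary}

\begin{proof}
The arrow given by $(g,h)$ is minimal if and only if $g\neq h$ and no element of $M_L$ (resp.\ $M_R$) lies strictly between $g$ and $h$. This only depends on the order.

By~\eqref{E:factors}, an arrow $(g,h)$ of $USG_L(x)$ is black if and only if $h\pre A(g)$. In $USG_R(x)$, the arrow given by $(g,h)$ starts at $x^h$. It is black if and only if $h\,\iota_R(x^h)^{-1}\pre g$, which by~\eqref{E:factors} means $A^{-1}(h)\pre g$. So the condition is again $h\pre A(g)$. Likewise, in both graphs the arrow is grey if and only if $h\pre B(g)$. These conditions are preserved because $R$ and $L$ commute with $A$ and $B$.
\end{proof}

\begin{remark}
Closed orbits of cyclic sliding lie in the super summit set~\cite{GG1}. So the proof of Theorem~\ref{T:graphs}, read in the sliding case, shows that the left and right {\it sets of sliding circuits} of any element also determine opposite graphs.
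\end{remark}

\end{document}
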